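\documentclass[11pt,a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Aff}{{\rm Aff}^+(X,\omega)}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\ol}{\overline}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Real multiplication on a Teichm\"uller curve\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract}.
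By a theorem of M\"oller, the Jacobians along a Teichm\"uller curve have a
factor with real multiplication by the trace field, and the generating
one-form is an eigenform. We give a short elementary proof. The obstruction to
real multiplication is measured by a function on the curve. The Cauchy--Schwarz
inequality shows that this function tends to zero at the cusps, and the maximum
principle then shows that it vanishes.
\newline
Neither Deligne's semisimplicity theorem nor the theorem of the fixed part is used.}
\end{quote}

\section*{Introduction}

A non-zero holomorphic one-form $\omega=dx+i\,dy$ on a compact Riemann surface
$X$ of genus $g$ can be deformed linearly: for each $\tau$ in the upper half
plane $\HH$ there is a complex structure $X_\tau$ in which
$\omega_\tau=dx+\tau\,dy$ is holomorphic. The surfaces $X_\tau$ fill a geodesic
disc in Teichm\"uller space, the projection of the $\SL_2(\RR)$-orbit of
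$(X,\omega)$. If the stabilizer of this disc acts on it as a lattice $\Gamma$,
then $C=\HH/\Gamma$ is the {\em Teichm\"uller curve} generated by $(X,\omega)$.
The traces of $\Gamma$ generate its {\em trace field} $K\subset\RR$.

McMullen (\cite{McM03}) discovered the link between Teichm\"uller curves and real
multiplication in genus two. M\"oller (\cite{Mo06} Thm.~2.7) established it in
every genus, and it is his theorem that we reprove:

\medskip\noindent
{\bf Theorem \ref{main}.}
Let $(X,\omega)$ generate a Teichm\"uller curve. Then $K$ is a totally real
number field, say of degree $r$. For every $\tau\in\HH$ the Jacobian of $X_\tau$
is isogenous to a product $A_1\times A_2$, where $A_1$ has dimension $r$ and
real multiplication by $K$, with $\omega_\tau$ as an eigenform.
\medskip

As in \cite{Mo06}, the factor $A_1$ is built from the Galois conjugates
$L^\sigma$ of the plane $L\subset H^1(X,\CC)$ spanned by $dx$ and $dy$. The
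difficulty is to show that each $L^\sigma$ is compatible with the Hodge
decomposition. M\"oller deduces this from Deligne's semisimplicity theorem for
complex variations of Hodge structures (\cite{De87}). That theorem rests on the
theorem of the fixed part, and thereby on Schmid's analysis of degenerations
(\cite{Sc73}); see \cite{Ku12} for a detailed account. Filip (\cite{Fi16})
extended the result to all affine invariant manifolds. He avoids degenerations
by deriving the fixed part and semisimplicity theorems from the curvature of
Hodge bundles and estimates for random walks.

We show directly that $L^\sigma$ contains a non-zero holomorphic one-form. If
$a,b$ is a basis of $L^\sigma$, this amounts to the identity
$$ \int\alpha\wedge a\int\beta\wedge b\;-\;\int\alpha\wedge b\int\beta\wedge a\;=\;0 $$
for all holomorphic one-forms $\alpha,\beta$ on $X_\tau$. The largest modulus of
the left hand side, over forms of norm at most one, is a function $u$ on $C$.
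One application of Cauchy--Schwarz in flat coordinates shows that $u$
{\em tends to zero} at each cusp (Lemma~\ref{decay}). The maximum principle for a
single holomorphic function then gives $u=0$ (Prop.~\ref{holo}).

The only inputs are the classical facts on periods and Jacobians and two basic
observations of Veech, all stated in Section~1. In particular we need no
curvature computation, no model of the family over the cusps, no ergodic theory
and no result on eigenvalues of pseudo-Anosov maps. The further theorems of
\cite{Mo06}, on Higgs fields, Shimura varieties and rigidity, are not treated here.

Several ideas are borrowed. The results of Section~2 are known (\cite{KeSm00},
\cite{GuJu00}, \cite{McM03}, \cite{Mo06}). We derive them from a pair of
multitwists, following Thurston's construction (\cite{Th88}, \cite{Ve89} \S 9)
as Hubert and Lanneau did to show that $K$ is totally real (\cite{HuLa06}).
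Applying a maximum principle to a Hodge component of an invariant tensor is the
idea behind the theorem of the fixed part (\cite{Gr70}, \cite{Sc73}). Test forms
on long cylinders are a standard way to estimate periods, see e.g.\
\cite{BMMS18}. What we add is the observation that, for the tensor $a\wedge b$,
an elementary estimate gives decay at the cusps and not only a bound. This makes
the general theory unnecessary.

\section{Setup}

In genus one we have $K=\QQ$ and nothing to prove, so let $g\geq2$.

\subsection{Flat structures and holomorphic forms}

Let $V=H^1(X,\CC)$, with the bilinear pairing $(a,b)=\int_X a\wedge b$ and the
hermitian form $H(a,b)=\frac i2(a,\ol b)$. We write $\|\cdot\|_2$ for the norm on
$L^2(X)=L^2(X,dx\,dy)$.

Each class in $V$ has a smooth representative $p\,dx+q\,dy$ that vanishes near the
zeros of $\omega$. More generally, a {\em closed form} will be a one-form that is
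locally the differential of a Lipschitz function for the flat metric. Its periods
define a class $[p\,dx+q\,dy]\in V$, and by Stokes' theorem it can be used to
compute the pairing.

All the $X_\tau$ have the same underlying surface, so the holomorphic one-forms
on $X_\tau$ make up a subspace $F_\tau\subset V$. We use two classical facts.
\begin{itemize}
\item[(P1)] {\em Riemann's bilinear relations.} The space $F_\tau$ has dimension
$g$ and is its own orthogonal for $(\cdot,\cdot)$. The decomposition
$V=F_\tau\oplus\ol{F_\tau}$ is $H$-orthogonal, and $H$ is positive definite on
$F_\tau$ and negative definite on $\ol{F_\tau}$.
\item[(P2)] {\em Holomorphy of periods.} The subspace $F_\tau$ depends
holomorphically on $\tau$. Indeed, so does the Beltrami coefficient
$\frac{i-\tau}{i+\tau}\,\ol\omega/\omega$ of $X_\tau$, and the period matrix is
holomorphic on Teichm\"uller space (\cite{Ah60}).
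\end{itemize}
For $\alpha\in F_\tau$ put $\|\alpha\|^2=H(\alpha,\alpha)$. If we write
$\alpha=f\omega_\tau$, then $\|\alpha\|^2=\Im\tau\cdot\|f\|_2^2$ and
$\alpha\wedge(p\,dx+q\,dy)=f\,(q-\tau p)\,dx\wedge dy$. So Cauchy--Schwarz gives
\begin{equation}\label{CS}
\bigl|(\alpha,[p\,dx+q\,dy])\bigr|\;\leq\;\frac{\|q-\tau p\|_2}{\sqrt{\Im\tau}}
\qquad\text{for }\alpha\in F_\tau,\ \|\alpha\|\leq1.
\end{equation}

\subsection{The affine group}

Let $\Aff$ be the group of orientation-preserving homeomorphisms of $X$ that
permute the zeros of $\omega$ and are affine in the coordinates $(x,y)$ elsewhere.
It acts on $V$, preserving $H^1(X,\ZZ)$, the pairing and $H$. An element $\phi$
has a constant derivative $D\phi=(m_{jk})\in\SL_2(\RR)$, and $\phi^*$ acts on the
plane
$$L=\CC[dx]\oplus\CC[dy]$$
by the transpose of $D\phi$. In particular $\phi^*\omega_\tau$ is a multiple of
some $\omega_{\tau'}$, and
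\begin{equation}\label{equiv}
\phi^*F_\tau=F_{\tau'},\qquad \tau'=\frac{m_{22}\tau+m_{12}}{m_{21}\tau+m_{11}}.
\end{equation}
The maps $\tau\mapsto\tau'$ form the group $\Gamma$ (\cite{McM03} Prop.~3.2), and
$K=\QQ(\tr\, D\phi:\phi\in\Aff)$.

We are free to replace $(X,\omega)$ by another point of its $\SL_2(\RR)$-orbit.
This leaves the affine group, $L$ and $K$ unchanged, and it reparametrizes the
family $F_\tau$ by an automorphism of $\HH$, which we may prescribe.

\subsection{Cusps and multitwists}

From now on $\Gamma$ is a lattice, so that $C$ is a compact surface minus finitely
many cusps. We use the following two facts (\cite{Ve89} \S 2, see also
\cite{HuSc06}).
\begin{itemize}
\item[(V1)] $C$ has at least one cusp.
\item[(V2)] If $D\phi$ is parabolic, the saddle connections in its invariant
direction cut $X$ into finitely many flat cylinders, and a non-zero power of
$\phi$ fixes these saddle connections pointwise.
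\end{itemize}
We call such a power a {\em multitwist}. If $\infty$ is a parabolic fixed point of
$\Gamma$, we obtain a horizontal multitwist $\phi$. It has the form
$(x,y)\mapsto(x+sy,y)$ on each cylinder, with one and the same $s\neq0$, and it
acts on $\HH$ by $\tau\mapsto\tau+s$.

In this situation let $E$ be the orthogonal projection of $L^2(X)$ onto the
functions that are constant on each horizontal cylinder. If $\eta=p\,dx+q\,dy$ is
closed, the value of $Ep$ on a cylinder is the period of $\eta$ along the core
curve divided by the circumference. Hence {\em $Ep$ depends only on the class of
$\eta$}, and on each cylinder there is a function $G$ with
\begin{equation}\label{prim}
\eta=Ep\,dx+dG .
\end{equation}
The Picard--Lefschetz formula takes the following form.

\begin{Lemma}\label{twist}
The operator $N=\phi^*-1$ on $V$ is given by $N[p\,dx+q\,dy]=s\,[Ep\,dy]$.
In particular $N^2=0$.
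\end{Lemma}
\begin{pf}
By (\ref{prim}) we have $\phi^*\eta-\eta=s\,Ep\,dy+d(G\circ\phi-G)$ on each
cylinder. The functions $G\circ\phi-G$ vanish on the boundaries of the cylinders,
so they glue to a Lipschitz function on $X$.
\end{pf}

\subsection{Jacobians}\label{jac}

Write $V_\ZZ=H^1(X,\ZZ)$. The Jacobian $\Jac(X_\tau)=V/(F_\tau+V_\ZZ)$ is polarized by
the pairing, which also identifies its cotangent space with $F_\tau$. Suppose that
$W\subset V$ is defined over $\QQ$ and that
\begin{equation}\label{hodge}
W=(W\cap F_\tau)\oplus(W\cap\ol{F_\tau}).
\end{equation}
Then the image of $W$ in $\Jac(X_\tau)$ is an abelian subvariety $A_1$ of dimension
$\frac12\dim W$. By (P1) the orthogonal $W^\perp$ is a rational complement that also
satisfies (\ref{hodge}). If $A_2$ is its image, addition
$A_1\times A_2\to\Jac(X_\tau)$ is an isogeny. It identifies $W\cap F_\tau$ with the
holomorphic one-forms on $A_1$.

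The algebra $\End(A_1)\otimes\QQ$ consists of the rational endomorphisms of $W$ that
preserve $W\cap F_\tau$, and these act on one-forms through their adjoints (see
\cite{BiLa04} for all of this). {\em Real multiplication} by a totally real field
$K$ of degree $\dim A_1$ is an embedding of $\QQ$-algebras
$K\hookrightarrow\End(A_1)\otimes\QQ$ by self-adjoint elements. An {\em eigenform}
is a one-form that spans a $K$-invariant line.

\section{Splitting of the cohomology}

By (V1) the lattice $\Gamma$ has a parabolic fixed point, hence infinitely many. We
move two of them to $\infty$ and $0$. Then there are a horizontal and a vertical
multitwist,
$$\phi_h(x,y)=(x+sy,\,y),\qquad \phi_v(x,y)=(x,\,y+tx),\qquad \mu:=st\neq0 .$$
Let $E_h,E_v$ be the corresponding projections of $L^2(X)$. By Lemma~\ref{twist} the
integral operators $N_h=\phi_h^*-1$ and $N_v=\phi_v^*-1$ satisfy
\begin{equation}\label{NN}
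N_h[p\,dx+q\,dy]=s\,[E_hp\,dy],\qquad N_v[p\,dx+q\,dy]=t\,[E_vq\,dx].
\end{equation}

\begin{Lemma}\label{simple}
The kernel of $N_vN_h-\mu$ is the line $\CC[dx]$.
\end{Lemma}
\begin{pf}
By (\ref{NN}) the kernel contains $[dx]$. Let $c=[p\,dx+q\,dy]$ lie in the kernel and
put $k=E_hp$. Then $c=\mu^{-1}N_vN_hc=[E_vk\,dx]$. Computing $k$ from this second
representative gives $k=E_hE_vk$. As $E_h$ and $E_v$ are orthogonal projections, this
forces $\|E_vk\|_2=\|k\|_2$, and so $E_vk=k$. Thus $k$ is constant on every horizontal
and on every vertical cylinder. These open cylinders cover the complement of a finite
subset of $X$, which is connected. Hence $k$ is constant and $c=k[dx]$.
\end{pf}

Being an eigenvalue of an integral operator, $\mu$ is algebraic, and its eigenspace
$\CC[dx]$ has a generator $e\in H^1(X,\QQ(\mu))$. Together with $e'=N_he$ it forms a
basis of $L$ defined over $\QQ(\mu)$. In this basis each $\phi^*$ acts on $L$ by a matrix
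$\rho(\phi)\in\SL_2(\QQ(\mu))$ with trace $\tr\,D\phi$. Since
$\tr(D\phi_hD\phi_v)=2+\mu$, we conclude that
$$K=\QQ(\mu).$$
Let $r=[K:\QQ]$. Each of the $r$ embeddings $\sigma:K\to\CC$ induces a map
$H^1(X,K)\to V$, and we put
$$L^\sigma=\CC\,\sigma(e)\oplus\CC\,\sigma(e'),\qquad W=\sum_\sigma L^\sigma,
\qquad T=N_hN_v+N_vN_h .$$

\begin{Prop}\label{split}
\begin{itemize}
\item[i)] The affine group preserves each plane $L^\sigma$ and acts on it with
determinant one. No multitwist acts trivially on $L^\sigma$.
\item[ii)] The integral operator $T$ is self-adjoint for $(\cdot,\cdot)$ and acts on
$L^\sigma$ as the scalar $\sigma(\mu)$.
\item[iii)] The sum $W$ is direct and defined over $\QQ$.
\end{itemize}
\end{Prop}
\begin{pf}
i) Since $\phi^*$ is rational, it acts on $L^\sigma$ by the matrix
$\sigma(\rho(\phi))$. This has determinant one, and it is the identity only if
$D\phi$ is.

ii) The operator $S=(1+N_h)(1+N_v)$ is symplectic with inverse $(1-N_v)(1-N_h)$.
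Therefore $T=S+S^{-1}-2$ is self-adjoint. (Operators $S+S^{-1}$ are what McMullen
uses in genus two.) By (\ref{NN}) we have $T=\mu$ on $L$. Now apply $\sigma$.

iii) The sum is direct because the eigenvalues $\sigma(\mu)$ are distinct. Write
$e=\sum_{j=0}^{r-1}\mu^je_j$ and $e'=\sum_{j=0}^{r-1}\mu^je'_j$ with rational classes
$e_j,e'_j$. The Vandermonde matrix $(\sigma(\mu)^j)$ is invertible, so these classes
span $W$.
\end{pf}

\section{Holomorphic forms in the conjugate planes}

Fix $\sigma$ and a basis $a,b$ of $L^\sigma$. Define an alternating form on $V$ and a
continuous function on $\HH$ by
\begin{align*}
B(\alpha,\beta)&=(\alpha,a)(\beta,b)-(\alpha,b)(\beta,a),\\
u(\tau)&=\max\bigl\{\,|B(\alpha,\beta)|\;:\;\alpha,\beta\in F_\tau,\
\|\alpha\|\leq 1,\ \|\beta\|\leq1\,\bigr\}.
\end{align*}
A change of basis multiplies $B$ by its determinant. By Prop.~\ref{split} i) the form
$B$ is therefore invariant under the affine group, and by (\ref{equiv}) the function
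$u$ descends to $C$.

\begin{Lemma}\label{decay}
The function $u$ tends to zero at every cusp of $C$.
\end{Lemma}
\begin{pf}
Move the cusp to $\infty$ and let $s,E,N$ be as in Lemma~\ref{twist}. We must show that
$u(\tau)\to0$ as $\Im\tau\to\infty$ with $|\Re\tau|\leq|s|$. By Prop.~\ref{split} i) the
nilpotent operator $N$ is non-zero on $L^\sigma$. The claim does not depend on the
basis, so we may assume $a=s^{-1}Nb$. Let $\eta=p\,dx+q\,dy$ be a smooth representative
of $b$ that vanishes near the zeros of $\omega$, and put $k=Ep$. Then $a=[k\,dy]$.

Given $\varepsilon>0$, we can choose $\eta$ such that $\|p-k\|_2\leq\varepsilon$. To see
this, take $G$ as in (\ref{prim}). Let $\chi:X\to[0,1]$ be a smooth function that on each
cylinder depends only on $y$ and vanishes near the boundary. Replacing $\eta$ by
$\eta-d(\chi G)$ leaves $k$ unchanged and replaces $p-k$ by $(1-\chi)(p-k)$. It suffices
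to take $\chi=1$ outside a set of small area.

Now apply (\ref{CS}) to $a=[k\,dy]$ and to $b+\tau a=[p\,dx+(q+\tau k)\,dy]$. For
$\alpha\in F_\tau$ with $\|\alpha\|\leq1$ we get
$$ |(\alpha,a)|\leq\frac{\|k\|_2}{\sqrt{\Im\tau}},\qquad
|(\alpha,b+\tau a)|\leq\frac{\|q\|_2+\varepsilon|\tau|}{\sqrt{\Im\tau}} .$$
The form $B$ does not change when $b$ is replaced by $b+\tau a$. Hence
$$ u(\tau)\;\leq\;2\,\|k\|_2\,\frac{\|q\|_2+\varepsilon|\tau|}{\Im\tau}. $$
Here $q$ is independent of $\tau$, so $\limsup u(\tau)\leq2\varepsilon\|k\|_2$. Since
$k$ is independent of $\varepsilon$, the lemma follows.
\end{pf}

\begin{Prop}\label{holo}
For every $\tau\in\HH$ we have $L^\sigma\cap F_\tau\neq0$.
\end{Prop}
\begin{pf}
By Lemma~\ref{decay} the function $u$ attains its maximum $m$ at some $\tau_0\in\HH$.
Choose $\alpha,\beta\in F_{\tau_0}$ of norm at most one with $|B(\alpha,\beta)|=m$.

The form $H$ is positive definite on $F_\tau$ and negative definite on
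$\ol{F_{\tau_0}}$, so $V=F_\tau\oplus\ol{F_{\tau_0}}$ for all $\tau$. Let
$\pi_\tau:V\to F_\tau$ be the projection along $\ol{F_{\tau_0}}$. It is holomorphic in
$\tau$ by (P2). We have $\pi_\tau\alpha=\alpha+\gamma$ with $\gamma\in\ol{F_{\tau_0}}$,
and (P1) gives
$$\|\pi_\tau\alpha\|^2=\|\alpha\|^2+H(\gamma,\gamma)\leq1 .$$
Likewise $\|\pi_\tau\beta\|\leq1$. The holomorphic function
$\Phi(\tau)=B(\pi_\tau\alpha,\pi_\tau\beta)$ on $\HH$ thus satisfies
$$|\Phi(\tau)|\leq u(\tau)\leq m=|\Phi(\tau_0)| .$$
By the maximum principle $\Phi$ is constant, so $u$ is identically $m$. Since $C$ has a
cusp, Lemma~\ref{decay} shows that $m=0$.

So $B$ vanishes on every $F_\tau$. This means that the linear forms $(\cdot,a)$ and
$(\cdot,b)$ are linearly dependent on $F_\tau$. Some non-zero element of $L^\sigma$ is
therefore orthogonal to $F_\tau$, and by (P1) it lies in $F_\tau$.
\end{pf}

\begin{Rem}
The class $b+\tau a=\exp(\tau N/s)\,b$ is the approximate holomorphic form suggested by
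Schmid's nilpotent orbit theorem. That theorem is not needed, because on the cylinders
the class is visibly close to $k\,\omega_\tau$. The special feature of $L^\sigma$ that we
exploit is that {\em every} cusp has non-trivial unipotent monodromy on it.
\end{Rem}

\section{Real multiplication}

\begin{Thm}[M\"oller]\label{main}
Let $(X,\omega)$ generate a Teichm\"uller curve. Then $K$ is a totally real
number field, say of degree $r$. For every $\tau\in\HH$ the Jacobian of $X_\tau$
is isogenous to a product $A_1\times A_2$, where $A_1$ has dimension $r$ and
real multiplication by $K$, with $\omega_\tau$ as an eigenform.
\end{Thm}
\begin{pf}
Fix $\tau$. By Prop.~\ref{holo} there is a non-zero $\alpha_\sigma\in L^\sigma\cap F_\tau$
for each $\sigma$. The operator $T$ is real and self-adjoint for the pairing, hence
self-adjoint for $H$. Its eigenvector $\alpha_\sigma$ has
$H(\alpha_\sigma,\alpha_\sigma)>0$, so the eigenvalue $\sigma(\mu)$ is real. Thus
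$K=\QQ(\mu)$ is totally real.

In particular $L^\sigma$ is stable under complex conjugation, and so
$$L^\sigma=\CC\,\alpha_\sigma\oplus\CC\,\ol{\alpha_\sigma}.$$
Therefore the $2r$-dimensional rational subspace $W=\bigoplus_\sigma L^\sigma$ satisfies
(\ref{hodge}), with $W\cap F_\tau=\bigoplus_\sigma\CC\,\alpha_\sigma$. Section~\ref{jac}
provides an isogeny $A_1\times A_2\to\Jac(X_\tau)$ with $\dim A_1=r$.

Let $\lambda\in K$ act on $L^\sigma$ as the scalar $\sigma(\lambda)$. If
$\lambda=R(\mu)$ for a rational polynomial $R$, the resulting endomorphism of $W$ is
$R(T)|_W$, so it is rational and self-adjoint. It preserves each line
$\CC\,\alpha_\sigma$, hence $W\cap F_\tau$. This is real multiplication by $K$ on $A_1$.
Finally $\omega_\tau$ lies in $L\cap F_\tau$, so it is a one-form on $A_1$ on which
$\lambda$ acts as multiplication by $\lambda$.
\end{pf}

\begin{Rem}
The spaces $L^\sigma$ and $W^\perp$ and the action of $K$ are independent of $\tau$ and
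invariant under the affine group. So over any finite cover of $C$ that carries the
universal curve, $V=\bigoplus_\sigma L^\sigma\oplus W^\perp$ is a splitting of the
variation of Hodge structures, as in \cite{Mo06} Prop.~2.4. The isogeny and the real
multiplication thus exist for the whole family of Jacobians, and not only fibre by fibre.
\end{Rem}

\end{document}
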